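# Online Changepoint Detection for General Models at Polylogarithmic Cost via Functional Pruning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional pruning computes a sequential likelihood ratio test by discarding change locations that can never again be optimal. Its known guarantees rest on the linear structure of exponential families. This leaves out heavy-tailed models, mixtures, logistic regression and most nonparametric statistics. We develop a theory of pruning that does not need this structure. For every analytic model on a compact parameter box, with both pre- and post-change parameters unknown, we compute the test statistic at every step to any precision $\epsilon$. Time and memory per observation are polylogarithmic in the stream length and in $1/\epsilon$. This holds with high probability for i.i.d. data from any distribution, and also under hidden Markov dependence. For nonparametric classes of features, we show that metric entropy determines the number of stored locations. The expected number is of order $\log n$ times the packing number at resolution $1/\log n$ for finite-dimensional classes. It is $\exp\{\Theta(\log^{p/(p+1)}n)\}$ for classes with entropy $\varepsilon^{-p}$, $p<2$, and at least a power of $n$ for classes that are not totally bounded.

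## 1 Introduction

Monitoring a data stream for a change is a routine task in telecommunications, industrial control and astronomy. The standard tool is the generalised likelihood ratio (GLR) test (Lorden, 1971). At time $n$ it maximises over $n$ possible change locations, so a direct implementation slows down as the stream grows. One can restrict the locations to a window (Lai, 1995) or a grid (Moen et al., 2026), but this changes the statistic.

Functional pruning (Rigaill, 2015; Maidstone et al., 2017) leaves the statistic unchanged. It retains a location only while that location is optimal for some parameter value. Romano et al. (2023b) showed that their FOCuS algorithm retains $O(\log n)$ locations on average for a Gaussian change in mean. The method has been extended to one-parameter exponential families (Ward et al., 2024) and to autoregressive noise (Fan et al., 2026). For $r$-parameter exponential families, Pishchagina et al. (2023) obtain $O(\log^r n)$ locations, and prove a quasi-linear running time for $r<3$. Real streams often have heavy tails or several modes. This led Romano et al. (2023a) to NP-FOCuS, which runs a Bernoulli test at each of a few fixed quantiles.

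These results have a common source: the retained locations are vertices of the convex hull of a low-dimensional walk of sufficient statistics. To see the limitation, consider a change in the location of Student-$t$ data. There is no sufficient statistic of fixed dimension. Polynomial expansion gives an approximate one (Huggins et al., 2017), but precision $1/n$ takes $r\asymp\log n$ terms, and a bound of $\log^r n$ is then useless. The same obstacle arises if NP-FOCuS is to monitor a continuum of quantiles. Rigaill (2015), working offline, asked for a general characterisation of when functional pruning is efficient.

We answer this question for the online test of a single change, through three results.

1. If the cost is a polynomial of degree $\Delta$ in $d$ parameters, pruning retains $O((\Delta\log n)^d)$ locations on average, for every i.i.d. distribution and with exponential tails (Theorem 4). The exponent is the number of parameters, not the number of sufficient statistics.
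2. The GLR statistic of any analytic model can therefore be tracked to arbitrary precision at polylogarithmic cost (Theorem 5). To our knowledge this is the first such guarantee for general models without finite-dimensional sufficient statistics.
3. For nonparametric classes, we give matching upper and lower bounds on the number of retained locations in terms of metric entropy (Theorem 6).

The proofs replace the walk by its sums over the cycles of a random permutation. This idea is due to Sparre Andersen (1954) and Spitzer (1956). For convex hulls of finite-dimensional walks, see Kabluchko et al. (2017) and the cycle identity of Bolotin and Zaporozhets (2026), of which our Lemma 1 is a close relative.

Section 2 derives general bounds on pruning and describes the algorithm. Section 3 gives its complexity, Section 4 treats nonparametric classes, and Section 5 discusses limitations. The three theorems are proved in the Appendix.

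## 2 A Functional Representation for a General Cost

### 2.1 Overview of the Problem

We observe $y_1,y_2,\dots$ and use a log-likelihood $\ell(y;q,\theta)$, which need not be correctly specified. The parameter $\theta$ may change. The optional index $q$, for example a quantile, is common to both segments. With $\mathcal L_t(q,\theta)=\sum_{i\le t}\ell(y_i;q,\theta)$, the statistic is

$$
\mathcal Q_n=\max_q\Big[\max_{0\le\tau\le n}\max_{\theta_0,\theta_1}\big\{\mathcal L_\tau(q,\theta_0)+\mathcal L_n(q,\theta_1)-\mathcal L_\tau(q,\theta_1)\big\}-\max_\theta\mathcal L_n(q,\theta)\Big].\tag{1}
$$

For a function $f$, write $S_t(f)=\sum_{i\le t}f(y_i)$. Let $\tau_n(f)$ be the first minimiser of $S_t(f)$ over $0\le t\le n$. For $u=(q,\theta_0,\theta_1)$, set $f_u=\ell(\cdot;q,\theta_1)-\ell(\cdot;q,\theta_0)$. The term in braces is $\mathcal L_n(q,\theta_1)-S_\tau(f_u)$, so it is maximised at $\tau_n(f_u)$.

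For a class $\mathcal F$, functional pruning therefore stores the set of *candidates*

$$
\mathcal I_n(\mathcal F)=\{\tau_n(f):f\in\mathcal F\}.
$$

A first minimiser over a set of times is also the first minimiser over any subset containing it. In particular, $\mathcal I_n\subseteq\mathcal I_{n-1}\cup\{n\}$.

The data are i.i.d. unless stated otherwise. The *sign* of a number is $-$ if it is negative and $+$ otherwise. We write $H_n=\sum_{m\le n}1/m$. Classes are non-empty and measurably indexed by a Borel subset of a Polish space, so all events below are measurable after completion.

### 2.2 From Candidates to Cycles

Draw a uniform permutation of $\{1,\dots,n\}$, independently of the data. The *pattern* of $f$ assigns to each cycle $c$ the sign of $\sum_{i\in c}f(y_i)$.

**Lemma 1.** *Let $\mathcal K$ be a convex class. Then $P\{\tau\in\mathcal I_n(\mathcal K)\}$ equals the expected number of distinct patterns of members of $\mathcal K$ whose negative cycles have total length $\tau$. Hence $E\#\mathcal I_n(\mathcal K)$ is the expected number of patterns.*

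**Proof.** Fix the data and identify $f$ with $x=(f(y_1),\dots,f(y_n))$. Fix $\eta>0$. For an ordering $\pi$, let $E_\pi$ be the closed polyhedron defined by

$$
\sum_{t<i\le\tau}x_{\pi(i)}\le-\eta(\tau-t)\quad(t<\tau),\qquad \sum_{\tau<i\le t}x_{\pi(i)}\ge0\quad(t>\tau).
$$

For a permutation $\sigma$ and a set $\mathcal N$ of its cycles of total length $\tau$, define a second polyhedron $F_{\sigma,\mathcal N}$. On it, each cycle $c\in\mathcal N$ has sum at most $-\eta|c|$, and the other cycles have non-negative sums.

Spitzer's (1956) combinatorial lemma implies that any finite list of reals has as many orderings with all partial sums non-negative as it has permutations with all cycle sums non-negative. For each set $J$ of size $\tau$, apply this to $(-x_i-\eta)_{i\in J}$ and to $(x_i)_{i\notin J}$. Multiplying the two identities and summing over $J$ gives

$$
\sum_\pi\mathbb 1_{E_\pi}=\sum_{\sigma,\mathcal N}\mathbb 1_{F_{\sigma,\mathcal N}}\qquad\text{on }\mathbb R^n .
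$$

Multiply by the indicator of a polytope $K\subseteq\mathcal K$ and apply the Euler characteristic. This is a linear functional that equals 1 on the indicator of every non-empty polytope (Barvinok, 2002, Section I.7). It follows that $K$ meets as many of the $E_\pi$ as of the $F_{\sigma,\mathcal N}$.

Now choose $K$ to contain one witness for each ordering that makes $\tau$ a candidate, and one for each realised pattern of each $\sigma$. For small $\eta$, the two counts are exactly the numbers of such orderings and patterns. Divide by $n!$ and take expectations. $\square$

For weights $w_m\ge0$, the cycle index formula states that

$$
c_n(w):=E\prod_c w_{|c|}=[z^n]\exp\Big(\sum_m w_mz^m/m\Big).
$$

From the generating function,

$$
c_n(w+w')=\sum_{j=0}^nc_j(w)c_{n-j}(w'),\qquad n\,c_n(w)=\sum_{m=1}^nw_mc_{n-m}(w),\tag{2}
$$

$$
c_n(1+w)=\sum_{j=0}^nc_j(w)\le\exp\Big(\sum_{m\le n}w_m/m\Big).\tag{3}
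$$

### 2.3 Bounding the Number of Candidates

For any class $\mathcal K$, convex or not, let $a_m(\mathcal K)$ be the probability that the sums $S_m(f)$, $f\in\mathcal K$, do not all have the same sign. Define the *ambiguity* of $\mathcal K$ by

$$
A_n(\mathcal K)=\sum_{m\le n}\frac{a_m(\mathcal K)}m .
$$

Although it involves only one time point of the walk in each term, it controls pruning from both sides.

**Lemma 2.** *With $b=\exp A_n(\mathcal K)$,*

$$
E\#\mathcal I_n(\mathcal K)\le b,\qquad E\exp\Big\{\frac{\#\mathcal I_n(\mathcal K)}{5bH_n}\Big\}\le\frac32 .
$$

**Proof.** Let $u_m^+=P\{0\in\mathcal I_m(\mathcal K)\}$ and $u_m^-=P\{m\in\mathcal I_m(\mathcal K)\}$. Both are non-increasing in $m$. Let $p_m^\pm$ be the probability that some $S_m(f)$, $f\in\mathcal K$, has sign $\pm$. Then $p_m^++p_m^-=1+a_m$.

Passing to the convex hull of $\mathcal K$ does not alter $p_m^\pm$. So Lemma 1 and the independence of disjoint cycles give $u_m^\pm\le c_m(p^\pm)$. By (2) and (3),

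$$
\sum_{j=0}^m u_j^-u_{m-j}^+\le c_m(1+a)\le b\qquad(m\le n).\tag{4}
$$

Since $P(\tau\in\mathcal I_n)\le u_\tau^-u_{n-\tau}^+$, the first claim follows. By monotonicity, (4) also gives $u_m^-u_m^+\le b/(m+1)$.

Suppose that $\tau_1<\dots<\tau_k$ are candidates, and consider a gap of length $m$ between two consecutive ones. Its left end is a candidate for the first $\lfloor m/2\rfloor$ observations of the gap, and its right end for the last $\lfloor m/2\rfloor$. This has probability $u^+_{\lfloor m/2\rfloor}u^-_{\lfloor m/2\rfloor}\le2b/m$.

The gaps and the two outer pieces are independent. Sum over the gap lengths, using (4) for the outer pieces:

$$
E\binom{\#\mathcal I_n}{k}\le b\,(2bH_n)^{k-1}.
$$

With $x=1/(4bH_n)$ we get $E(1+x)^{\#\mathcal I_n}\le1+2bx\le3/2$. Finally, $\log(1+x)\ge4x/5$. $\square$

**Lemma 3.** *For any $f_1,\dots,f_M\in\mathcal F$,*

$$
E\#\mathcal I_n(\mathcal F)\ge\frac{M^2}{e\sum_{i,j}\exp\{-A_n(\{f_i,f_j\})\}} .
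$$

**Proof.** We use the classical factorisation argument for circular codes (Berstel et al., 2010). Fix $f,f'$ and consider the planar steps $(f(y_t),f'(y_t))$. Call a sequence of steps *good* if all its partial sums lie in $[0,\infty)^2$. Prefixes and concatenations of good sequences are good.

Cut a good sequence at every position after which the remainder is good. This gives its unique factorisation into *prime* sequences, meaning non-empty good sequences with no interior cut. Let $v_m^+$ and $i_m$ be the probabilities that $m$ steps are good and prime, respectively. Then $\sum v_m^+z^m=(1-\sum i_mz^m)^{-1}$. Differentiating gives

$$
m\,v_m^+=\sum_{k=1}^m r_kv^+_{m-k},\qquad r_k=\sum_{l=1}^k l\,i_l\,v^+_{k-l}.
$$

Here $r_k$ is the expected number of cyclic rotations of $k$ steps that are good and contain step number 1 in their first prime factor. There is at most one such rotation. Indeed, if two distinct rotations $UV$ and $VU$ are good, then $U$ and $V$ are good. Their first prime factors then lie in $U$ and in $V$ respectively, and so are disjoint.

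Thus $r_k\le s_k^+$, where $s_k^\pm$ is the probability that $S_k(f)$ and $S_k(f')$ both have sign $\pm$. Induction with (2) gives $v_m^+\le c_m(s^+)$. The same argument for $(-\infty,0)^2$ gives $v_m^-\le c_m(s^-)$. Since $s_k^++s_k^-=1-a_k(\{f,f'\})$, equations (2) and (3) yield

$$
P\{\tau_n(f)=\tau_n(f')\}=\sum_\tau v_\tau^-v_{n-\tau}^+\le c_n(1-a)\le\frac1n\sum_{j<n}c_j(1-a)\le e^{1-A_n(\{f,f'\})}.
$$

By Cauchy–Schwarz, $\#\mathcal I_n\ge M^2/\#\{(i,j):\tau_n(f_i)=\tau_n(f_j)\}$. Jensen's inequality completes the proof. $\square$

### 2.4 A Procedure for Analytic Models

Let $(q,\theta)$ range over $[-1,1]^d$. Fix a horizon $T\ge2$ and a precision $\epsilon\in(0,1)$.

**Assumption A.** There are $\rho>1$ and $B\ge2$ such that, for each observed $y$, the function $\ell(y;\cdot)$ extends holomorphically to $E_\rho^d$ with modulus at most $B$. Here $E_\rho$ is the interior of the ellipse with foci $\pm1$ whose semi-axes sum to $\rho$.

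This holds whenever the data lie in a compact set and $\ell$ is jointly analytic near that set and the parameter box. Examples are logistic regression and Gaussian mixtures with variances bounded below. It also holds for Student-$t$ location-scale models with scale bounded below and unbounded data, taking $B=O(\log(2+\max_t|y_t|))$.

A further example is $\ell=\theta z-\log(1+e^\theta)$ with $z=\Phi((q-y)/h)$, where $\Phi$ is the normal distribution function and $h$ is a fixed bandwidth. Then (1) is a smoothed form of the NP-FOCuS maximum statistic over a continuum of quantiles.

Let $\tilde\ell(y;\cdot)$ be the tensor Chebyshev interpolant of $\ell(y;\cdot)$. Its error decays geometrically in the degree (Trefethen, 2013, Theorem 8.2, applied in each coordinate). So a total degree $\Delta=O(\log(BT/\epsilon))$ gives error at most $\epsilon/(4T)$. A tilde marks quantities built from $\tilde\ell$.

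> **Algorithm 1** (one iteration)
>
> **Data:** $y_n$.
> **Input:** $\mathcal I_{n-1}$ and the polynomials $\tilde{\mathcal L}_t$ for $t\in\mathcal I_{n-1}\cup\{n-1\}$. Initially $\mathcal I_0=\{0\}$ and $\tilde{\mathcal L}_0=0$.
>
> 1. *Update.* Set $\tilde{\mathcal L}_n=\tilde{\mathcal L}_{n-1}+\tilde\ell(y_n;\cdot)$ and $\mathcal J=\mathcal I_{n-1}\cup\{n\}$.
> 2. *Prune.* Let $\mathcal I_n$ consist of those $\tau\in\mathcal J$ that are the first minimiser of $S_t(\tilde f_u)$ over $t\in\mathcal J$ for some $u$ in the parameter box.
> 3. *Maximise.* Find $\tilde{\mathcal Q}_n$ to within $\epsilon/2$ by bisection, using only $\tau\in\mathcal I_n$.
>
> **Return** this value as the test statistic, with $\mathcal I_n$ and the polynomials for the next iteration.

By induction, step 2 returns exactly the candidate set of the class $\{\tilde f_u\}$.

Each test in steps 2 and 3 is a first-order sentence over the reals, with $O(d)$ variables and $O(\#\mathcal J+d)$ polynomials of degree at most $\Delta$. For fixed $d$, such a sentence can be decided in a number of operations polynomial in $\#\mathcal J$ and $\Delta$ (Renegar, 1992). We count arithmetic operations, comparisons and evaluations of $\ell$ at unit cost.

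## 3 Computational Complexity of the Procedure

It remains to bound the number of candidates. The following bound makes no assumption about moments, continuity or general position.

**Theorem 4.** *Let $f_u(y)$ be a polynomial of degree at most $\Delta\ge1$ in $u\in\mathbb R^d$, whose coefficients are arbitrary measurable functions of $y$. Let $\mathcal F=\{f_u\}$. There is a constant $C_d$ such that, with $R=(C_d\Delta H_n)^d$, every i.i.d. sequence satisfies*

$$
E\#\mathcal I_n(\mathcal F)\le R,\qquad P\{\#\mathcal I_n(\mathcal F)>5RH_n\,x\}\le\tfrac32e^{-x}\quad(x>0).
$$

The exponent $d$ of $\log n$ cannot be lowered, even for $\Delta=1$; see Section 4.2.

For the algorithm we allow both changes and dependence. Call a sequence *$\lambda$-regular* if it is a hidden Markov process whose hidden chain has a transition density with values in $[\lambda,1/\lambda]$, relative to some probability measure. The state space, initial law and emission laws are arbitrary. Every i.i.d. sequence is 1-regular.

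**Theorem 5.** *Suppose that Assumption A holds. Then Algorithm 1 returns $\mathcal Q_n$ to within $\epsilon$ for every $n\le T$.*

*Suppose also that $k$ fixed changepoints divide the stream into segments, each of which is $\lambda$-regular. Let $\delta\in(0,1)$. With probability at least $1-\delta$, every iteration $n\le T$ uses time and memory at most*

$$
C\Big\{\frac{k+1}{\lambda}\,\log\frac{BT}{\epsilon\delta}\Big\}^{C'},
$$

*where $C'$ depends only on $d$, and $C$ only on $d$ and $\rho$.*

The algorithm does not use $k$, $\lambda$ or $\delta$. Up to time $T$, its stopping time at threshold $\xi$ lies between those of the exact GLR test at thresholds $\xi-\epsilon$ and $\xi+\epsilon$. Taking $\epsilon$ and $\delta$ to be any negative powers of $T$ keeps the cost polylogarithmic.

## 4 Extension to Nonparametric Classes

### 4.1 Pruning and Metric Entropy

Many nonparametric tests scan a class of features for a change in mean, using a one-parameter exponential family cost for each feature. NP-FOCuS does this with indicators and the Bernoulli cost. Each $f_u$ is then an affine function of one feature, and multiplying $f_u$ by a positive constant does not alter $\tau_n(f_u)$.

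So let $\mathcal G$ be a class of standardised features, with

$$
Eg=0,\qquad Eg^2=1,\qquad E|g|^3\le\beta\qquad(g\in\mathcal G).
$$

For a two-sided test, include $-g$ along with $g$. The expected number of candidates is

$$
V_n=E\#\mathcal I_n(\{g-\mu:g\in\mathcal G,\ \mu\in\mathbb R\}).
$$

Let $\|\cdot\|$ be the $L^2$ norm, and let $M(\varepsilon)$ be the largest size of an $\varepsilon$-separated subset of $\mathcal G$. Define

$$
w_m(\varepsilon)=\sup_{g_0\in\mathcal G}E\sup_{g\in\mathcal G,\ \|g-g_0\|\le\varepsilon}\frac{|S_m(g-g_0)|}{\sqrt m}.
$$

**Theorem 6.** *There are $c,C,n_0>0$, depending only on $\beta$, such that for $n\ge n_0$ and $\varepsilon>0$,*

$$
c\log n\,\min\{M(\varepsilon),n^{c\varepsilon}\}\ \le\ V_n\ \le\ C\log n\;M(\varepsilon)\exp\Big\{C\sum_{m\le n}\frac{w_m(\varepsilon)}m\Big\}.\tag{5}
$$

*Moreover:*

*(a) If $w_m(\varepsilon)\le K\varepsilon$ for all $m$ and $\varepsilon$, then, with constants depending only on $\beta$ and $K$,*

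$$
V_n\asymp\log n\cdot M(1/\log n).
$$

*(b) Let $0<p<2$. Suppose that, as $\varepsilon\to0$, we have $\log M(\varepsilon)\gtrsim\varepsilon^{-p}$ and $\mathcal G$ is covered by $\exp\{O(\varepsilon^{-p})\}$ supremum-norm balls of radius $\varepsilon$. Then*

$$
\log V_n\asymp(\log n)^{p/(p+1)}.
$$

*(c) If $\mathcal G$ is a Donsker class, then $V_n=n^{o(1)}$. If $\mathcal G$ is not totally bounded, then $V_n\ge n^{c'}$ for some $c'>0$ and all large $n$.*

In words, pruning distinguishes two features once they are about $1/\log n$ apart.

### 4.2 Examples

*Linear features.* If $\mathcal G$ is the unit sphere of an $r$-dimensional space, part (a) applies with $M(\varepsilon)\asymp\varepsilon^{1-r}$. This recovers the order $\log^rn$ of Pishchagina et al. (2023). The same holds for a hemisphere. For standard Gaussian data in $\mathbb R^d$, the family $f_u(y)=y^{(1)}-u_1+\sum_{i=2}^du_iy^{(i)}$ therefore attains the exponent in Theorem 4.

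*Empirical distribution functions.* Let $y\in[0,1]^r$ have a density bounded above and away from zero. Let $g_q$ be the standardised indicator of $\{y\le q\}$, for $q\in[\alpha,1-\alpha]^r$ with $0<\alpha<1/2$. Then $\|g_q-g_{q'}\|^2\asymp|q-q'|$, so $M(\varepsilon)\asymp\varepsilon^{-2r}$.

The differences in $w_m(\varepsilon)$ form a VC class whose envelope has norm $O(\varepsilon)$. Hence $w_m(\varepsilon)=O(\varepsilon)$ (van der Vaart and Wellner, 1996, Theorem 2.14.1), and

$$
V_n\asymp\log^{2r+1}n .
$$

For $r=1$ and a grid of $M$ equally spaced points, part (a) gives $V_n\asymp\log n\,\min(M,\log^2n)$, uniformly in $M$. So the candidate lists that NP-FOCuS keeps for such a grid largely duplicate one another once $M\gg\log^2n$.

*Smooth features.* For the same data, let $\mathcal G$ consist of the standardised functions whose Hölder norm of order $s>r/2$ is at most a large constant. Part (b) applies with $p=r/s$, so $\log V_n\asymp(\log n)^{r/(r+s)}$. The number of candidates is subpolynomial but not polylogarithmic.

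## 5 Remarks and Conclusions

The efficiency of functional pruning does not depend on sufficient statistics. It arises because the optimal location is governed by the signs of about $\log n$ block sums, and a class of moderate complexity produces few such patterns.

The results have limits. The exponent $C'$ in Theorem 5 grows with $d$, and general decision procedures over the reals are slow. We have not implemented Algorithm 1. For the classes in Section 4 we count stored locations, and do not bound the cost of evaluating the statistic at each one. We also prove nothing new about run lengths or detection delays.

Some restriction on dependence is necessary. Let $\zeta_0,\zeta_1,\dots$ be i.i.d. and continuous, let $y_t=(\zeta_{t-1},\zeta_t)$, and let $f_u(y_t)=(u-\zeta_t)^2-(u-\zeta_{t-1})^2$. The data are 1-dependent, yet $u=\zeta_\tau$ makes any given $\tau$ a candidate. Identifying the weakest sufficient condition is an open problem.

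## Appendix: Proofs

### Proof of Theorem 4

We use three published facts, with a constant $C\ge1$ depending only on $d$. A *cell* of a non-zero polynomial is a connected component of the set where it does not vanish.

- **(F1)** For any absolutely continuous probability measure $\nu$ on $\mathbb R^d$ and any integer $D\ge1$, some polynomial of degree at most $D$ has all cells of mass at most $CD^{-d}$ (Guth and Katz, 2015; Guth, 2016, Section 1).
- **(F2)** A polynomial of degree at most $D$ has at most $CD^d$ cells (Warren, 1968).
- **(F3)** The zero set of a non-zero polynomial of degree at most $\Delta\le D$ meets at most $C\Delta D^{d-1}$ of these cells (Barone and Basu, 2012, Theorem 1.1).

Fix $\eta>0$. For $O\subseteq\mathbb R^d$, let $\mathcal K_O=\{f_u+\eta:u\in O\}$. Call $O$ *light* if $A_n(\mathcal K_O)\le1$.

*Step 1: every measure gives substantial mass to some light set.* Given $\nu$, apply (F1) with $D=\lceil2C^2\Delta H_n\rceil$. If the polynomial $u\mapsto S_m(f_u+\eta)$ takes both signs on a cell, then it is non-zero and vanishes somewhere in that cell. By (F1) and (F3), such cells have total mass at most $C^2\Delta/D$, whatever the data. Taking expectations and summing over $m$ with weights $1/m$ gives

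$$
\sum_{\text{cells }O}\nu(O)A_n(\mathcal K_O)\le C^2\Delta H_n/D\le\tfrac12 .
$$

The cells have total mass 1, so the light ones have total mass at least $1/2$. By (F2), one of them has mass at least $1/R_0$, where $R_0=2CD^d$.

*Step 2: a fractional cover.* This step uses the duality between partitions and covers familiar from range searching (Matoušek, 1992). Take the grid of cubes of side $1/l$ tiling $[-l,l]^d$. Apply Step 1 to mixtures of the uniform distributions on these cubes. It shows that, for every distribution on the cubes, some light set meets a random cube with probability at least $1/R_0$.

A set can meet the cubes in only finitely many ways, so the finite minimax theorem applies. It gives light sets $O_i$ and probability weights $\omega_i$ with

$$
\sum_i\omega_i\mathbb 1\{O_i\cap Q\ne\emptyset\}\ge1/R_0\qquad\text{for every cube }Q.
$$

Let $N_{\eta,l}$ count the $\tau$ for which $\tau_n(f_u+\eta)=\tau$ throughout some cube. Such a $\tau$ lies in $\mathcal I_n(\mathcal K_{O_i})$ whenever $O_i$ meets that cube. Therefore

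$$
N_{\eta,l}\le R_0\sum_i\omega_i\,\#\mathcal I_n(\mathcal K_{O_i}).
$$

Choose $C_d$ so that $R\ge eR_0$. Lemma 2 and convexity of the exponential give

$$
EN_{\eta,l}\le R,\qquad E\exp\{N_{\eta,l}/(5RH_n)\}\le3/2.
$$

*Step 3: removing the grid.* If $\tau=\tau_n(f_u)$, then for all small $\eta>0$ it is the unique minimiser of $S_t(f_u+\eta)$. It remains so on a neighbourhood of $u$. Thus

$$
\#\mathcal I_n(\mathcal F)\le\liminf_{\eta\downarrow0}\liminf_{l\to\infty}N_{\eta,l}.
$$

Fatou's lemma along a sequence $\eta\downarrow0$, followed by Markov's inequality, completes the proof. $\square$

### Proof of Theorem 5

Interpolation changes each of the two terms in the square brackets of (1) by at most $\epsilon/4$. Bisection adds at most $\epsilon/2$ and takes $O(\log(BT/\epsilon))$ steps. This proves the accuracy claim. By Section 2.4, it remains to bound $\max_{n\le T}\#\mathcal I_n$.

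Let $R\ge1$ be the bound in Theorem 4 for $2d$ parameters, degree $\Delta$ and length $T$. Put $s=5RH_T\log(3T^2/\delta)$.

Consider one segment, extended indefinitely, with hidden chain $Z_t$ and transition density $\kappa$ relative to $\nu$. Following Mykland et al. (1995), *mark* each time $t$ with probability $\lambda/\kappa(Z_t,Z_{t+1})\ge\lambda^2$, independently given the chain and the data. After a mark, the chain restarts from $\nu$ independently of the past. So the blocks of observations between successive marks are i.i.d.

The sum of $\tilde f_u$ over a block is again a polynomial of degree at most $\Delta$. Theorem 4 therefore applies with blocks as observations. Take a union bound over at most $T$ segments and over $j\le T$. With probability at least $1-\delta/2$, for every segment and every $j\le T$, the first $j$ blocks have at most $s$ candidates.

Now fix $n$, and consider the candidates computed from the current segment alone, up to time $n$. Any marked interior candidate is a first minimiser among the interior marks. It is thus a candidate for the blocks, so on the event above there are at most $s$ of them.

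Suppose that there are more than $2s/\lambda^2$ interior candidates. Given the chain and the data, Chernoff's bound shows that at most $s$ of them are marked with probability at most $e^{-s/4}\le\delta/(2T)$. A union bound over $n$ costs a further $\delta/2$.

Finally, a candidate for the whole stream is a candidate within its own segment. So with probability at least $1-\delta$,

$$
\max_{n\le T}\#\mathcal I_n\le(k+1)(2s/\lambda^2+2).\qquad\square
$$

### Proof of Theorem 6

Write $L=\log n$. Constants may change from line to line.

**Upper bound in (5).** Cover $\mathcal G$ by $M(\varepsilon)$ balls of radius $\varepsilon$ with centres in $\mathcal G$. Cover $\mathbb R$ by the following $O(L)$ intervals, each assigned a scale $v$:

- $[-1/n,1/n]$, with $v=1/n$;
- $\pm[v,2v]$, for $v=2^i/n<1$ and $i\ge0$;
- $\pm[1,\infty)$, with $v=1$.

Let $\mathcal K$ consist of the functions $g-\mu$ with $g$ in one ball, centred at $g_0$, and $\mu$ in one interval. For $m\le n$, put

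$$
Z=S_m(g_0)/\sqrt m,\qquad Y=\sup_g|S_m(g-g_0)|/\sqrt m .
$$

If $m\ge v^{-2}$, both signs can occur only when $|Z|+Y\ge v\sqrt m$. Hence

$$
a_m(\mathcal K)\le\frac{1+EY}{v\sqrt m}.\tag{6}
$$

If $2\le m<v^{-2}$, both signs can occur only when $|Z|\le Y+2v\sqrt m$. The variables $Z$ and $Y$ are dependent, so we split the sample into two halves. Let $Y'$ and $Y''$ be the corresponding suprema, still divided by $\sqrt m$. Then $Y\le2\max(Y',Y'')$, and $EY',EY''\le EY$ by Jensen's inequality.

Conditionally on either half, the Berry–Esseen theorem for the other half gives

$$
P(|Z|\le t\mid\text{one half})\le C(t+m^{-1/2}).\tag{7}
$$

Apply this with $t=2Y'+2v\sqrt m$, and likewise with $Y''$. We obtain

$$
a_m(\mathcal K)\le C\{w_m(\varepsilon)+v\sqrt m+m^{-1/2}\}.
$$

Together with (6), this gives $A_n(\mathcal K)\le C+C\sum_{m\le n}w_m(\varepsilon)/m$. Now sum Lemma 2 over the cover.

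**Lower bound in (5).** Let $\mu_j=2^jn^{-1/2}$ for $0\le j\le J=\lfloor\frac18\log_2n\rfloor$. We claim that, for $g,g'\in\mathcal G$,

$$
A_n(\{g-\mu_j,\ g'-\mu_{j'}\})\ge cL\|g-g'\|+c|j-j'|-C.\tag{8}
$$

First take $n^{1/4}\le m\le n^{1/2}$. Two standard normal variables with correlation $Egg'$ differ in sign with probability $\arccos(Egg')/\pi\ge\|g-g'\|/\pi$.

Quadrant probabilities for $(S_m(g),S_m(g'))/\sqrt m$ are within $Cm^{-1/8}$ of their Gaussian values, whatever the correlation. Indeed, Lindeberg's replacement method with the quadrant smoothed at width $h$ gives error $C(h+h^{-3}m^{-1/2})$, and we take $h=m^{-1/8}$. The drifts move the quadrants by at most $n^{-1/8}$. Hence

$$
a_m\ge\|g-g'\|/\pi-Cn^{-1/32}.
$$

This range of $m$ contributes at least $cL\|g-g'\|-C$.

Next let $j<j'$ and $16\mu_{j'}^{-2}\le m\le\mu_j^{-2}$. These values of $m$ lie in $(n^{1/2},n]$. By the Berry–Esseen and Chebyshev inequalities, for large $n$,

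$$
a_m\ge P\{S_m(g)\ge\sqrt m\}-P\{S_m(g')\ge4\sqrt m\}\ge1/20 .
$$

This range contributes at least $c|j-j'|-C$, which proves (8).

Apply Lemma 3 to the functions $g_i-\mu_j$, for any $g_1,\dots,g_M\in\mathcal G$. Summing the geometric series in $|j-j'|$ gives

$$
V_n\ge\frac{cLM^2}{\sum_{i,i'}n^{-c\|g_i-g_{i'}\|}}.\tag{9}
$$

For an $\varepsilon$-separated set the denominator is at most $M+M^2n^{-c\varepsilon}$. This proves (5).

**Part (a).** The upper bound is (5) with $\varepsilon=1/L$.

For the lower bound, take $N$ points that are $\varepsilon/2$-separated within a ball of radius $\varepsilon$. By the central limit theorem and Fatou's lemma, the limiting Gaussian process has expected maximum at most $K\varepsilon$ on these points. Sudakov's inequality bounds that maximum below by $c\varepsilon\sqrt{\log N}$. So $N\le C_K$, and every ball is covered by $C_K$ balls of half the radius.

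A ball of radius $2^h/L$ therefore contains at most $C_K^{h+2}$ points of a $(1/L)$-separated set. For such a set and each $i$,

$$
\sum_{i'}n^{-c\|g_i-g_{i'}\|}\le1+\sum_{h\ge0}C_K^{h+3}e^{-c2^h}\le C.
$$

Now (9) gives $V_n\ge cL\,M(1/L)$.

**Part (b).** Take $\varepsilon=L^{-1/(p+1)}$. The lower bound follows from (5).

For the upper bound, use the same intervals as before, with $\exp(C\varepsilon^{-p})$ supremum-norm balls centred in $\mathcal G$. Let $\mathcal K$ be the convex hull of one of the resulting classes. By Lemma 1, it suffices to count its patterns.

Call a cycle length $m$ *typical* if $L^2\le m\le(vL)^{-2}$. For the other lengths we use $a_m\le1$, except that we use (6) when $m\ge L^2v^{-2}$. There $EY\le C$, by the chaining bound (11) below with $j=1$, which also holds for whole blocks. This gives

$$
\sum_{m\le n,\ m\text{ atypical}}a_m/m\le C\log L .
$$

Fix $f_0=g_0-\mu_0\in\mathcal K$. A pattern is determined by its signs on the atypical cycles and by the set of typical cycles on which it differs from the pattern of $f_0$.

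Given $j$ disjoint blocks of typical lengths, consider the probability that a single $f\in\mathcal K$ differs in sign from $f_0$ on all of them. Let $\pi_j$ be its largest value over the lengths, with $\pi_0=1$.

The expected number of ordered $j$-tuples of distinct cycles with lengths $m_1,\dots,m_j$ is at most $\prod_i m_i^{-1}$. Given such cycles, the remaining elements are permuted uniformly. By (3), the atypical cycles then contribute an expected factor of at most $L^C$. Hence

$$
E\#\mathcal I_n(\mathcal K)\le L^C\sum_{j\ge0}\frac{H_n^j}{j!}\,\pi_j .\tag{10}
$$

To bound $\pi_j$, let $S^{(i)}$ denote the sum over block $i$, and set

$$
Z_i=\frac{S^{(i)}(g_0)}{\sqrt{m_i}},\qquad Y=\sup_g\sum_{i\le j}\frac{|S^{(i)}(g-g_0)|}{\sqrt{m_i}} .
$$

The supremum is the same over the ball and over its convex hull. If all $j$ signs differ, then $\sum_i|Z_i|\le Y+2j/L$.

Halve every block, and define $Y'$ and $Y''$ as before. Given one set of halves, the $Z_i$ are independent, and (7) implies $Ee^{-|Z_i|/t}\le C(t+1/L)$. Markov's inequality then gives, conditionally,

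$$
P\Big(\sum_i|Z_i|\le jt\Big)\le\{C(t+1/L)\}^j .
$$

Consequently,

$$
\pi_j\le E\{C(Y'/j+1/L)\}^j+E\{C(Y''/j+1/L)\}^j .
$$

The variable $Y'$ is a maximum, over $2^j$ choices of signs, of suprema of centred processes that vanish at $g_0$. By Hoeffding's inequality, these processes have sub-Gaussian increments for the metric $\sqrt j\,\|\cdot\|_\infty$. Dudley's tail bound (Vershynin, 2018, Theorem 8.1.6) gives

$$
(E\,Y'^j)^{1/j}\le C\sqrt j\,\Big(\int_0^\varepsilon t^{-p/2}dt+\varepsilon\sqrt j\Big)\le C\sqrt j\,\big(\varepsilon^{1-p/2}+\varepsilon\sqrt j\big).\tag{11}
$$

The maximum over signs costs only a factor of 2 in this norm. The same bound holds for $Y''$. Since $\varepsilon\ge1/L$,

$$
\pi_j\le\big(C\varepsilon^{1-p/2}/\sqrt j\big)^j+(C\varepsilon)^j .
$$

Insert this in (10), using $j^j\ge j!$ and $\sum_jx^j/(j!)^{3/2}\le\exp(\tfrac32x^{2/3})$. Summing over the cover gives

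$$
\log V_n\le C\big\{\log L+\varepsilon^{-p}+(L\varepsilon^{1-p/2})^{2/3}+L\varepsilon\big\}.
$$

Each of the last three terms equals $L^{p/(p+1)}$.

**Part (c).** A Donsker class of centred functions is totally bounded, has finite $w_m$, and satisfies $\lim_{\varepsilon\to0}\limsup_m w_m(\varepsilon)=0$ (van der Vaart and Wellner, 1996, Section 2.3). The upper bound in (5) then gives $\log V_n=o(L)$.

If $\mathcal G$ is not totally bounded, then $M(\varepsilon)=\infty$ for some $\varepsilon>0$. The lower bound in (5) gives $V_n\ge cL\,n^{c\varepsilon}$. $\square$
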